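\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\tw}{\tilde\omega}
\newcommand{\tg}{\tilde g}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The symplectic Calabi--Yau equation]{The symplectic Calabi--Yau equation on nilmanifolds and on four-manifolds with one symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Calabi--Yau equation on the Kodaira--Thurston manifold for every volume form, removing the $S^1$-invariance assumed by Buzano--Fino--Vezzoni and Tosatti--Weinkove. More generally, we prove Donaldson's conjectured estimates for every tamed left-invariant almost complex structure on a four-dimensional nilmanifold. We also prove them on any closed four-manifold when the data are invariant under a nowhere vanishing vector field. In general, we show that an $L^2$ bound on the solution implies all the estimates.
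\end{abstract}
\maketitle

\section{Introduction}

Let $(M,J)$ be a closed connected almost complex four-manifold and let $\omega$ be a symplectic form taming $J$. Put $g(X,Y)=\frac12(\omega(X,JY)+\omega(Y,JX))$. Given $F\in C^\infty(M)$ with $\int_M e^F\omega^2=\int_M\omega^2$, a \emph{solution} is a symplectic form $\tw$ compatible with $J$ such that
\begin{equation}\label{CY}
\tw^2=e^F\omega^2,\qquad [\tw]=[\omega].
\end{equation}
Donaldson \cite{D} conjectured that each $C^k$ norm of a solution is bounded in terms of $(M,J,\omega)$ and bounds on $F$ and its derivatives. We call these bounds \emph{Donaldson's estimates}.

\subsection*{Previous results}
The K\"ahler case is Yau's theorem. Weinkove \cite{W} proved the estimates when the Nijenhuis tensor is small, and Tosatti--Weinkove--Yau \cite{TWY} proved them under a curvature positivity condition.

The known results on explicit non-K\"ahler manifolds assume that $F$ is symmetric. For $T^2$-invariant $F$, the equation was solved on the Kodaira--Thurston manifold in \cite{TW1}, and on $T^2$-bundles over $T^2$ with invariant almost-K\"ahler structures in \cite{FLSV,BFV1}. Vezzoni \cite{V} treated some special non-invariant $J$, again with $T^2$ symmetry. The weakest symmetry assumption is that of Buzano--Fino--Vezzoni \cite{BFV2}, whose result was extended by Tosatti--Weinkove \cite[Theorem 1.2]{TW2}: for a particular circle of left-invariant structures $(\omega_\theta,J_\theta)$ on the Kodaira--Thurston manifold, \eqref{CY} is solvable when $F$ is $S^1$-invariant.

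In general, the conjecture has been reduced to integral or measure bounds for the almost-K\"ahler potential \cite{W,TWY,TW2,GP}, and to a pointwise bound for a primitive of $\tw-\omega$ \cite{To}. Donaldson's related ``tamed to compatible'' conjecture is the subject of the recent preprint \cite{OAI}, which gives a positive solution. The preprints \cite{TaW,WZZZ} announce general existence results for equations of Calabi--Yau type on almost-K\"ahler manifolds. We have not verified the arguments of \cite{TaW,WZZZ} and do not use them. As in \cite{To}, we treat the estimates in general as open.

\subsection*{New results}
Our main theorem needs no symmetry of $F$.

\begin{theorem}\label{A}
Let $M=\Gamma\backslash G$ be a compact quotient of a Lie group by a discrete subgroup. Assume that the Lie algebra is $\R\ltimes_A\R^3$, where all eigenvalues of $A$ have zero real part. This includes every four-dimensional nilmanifold. Let $J$ be left-invariant and let $\omega$ be any symplectic form taming $J$.
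\begin{enumerate}
\item Donaldson's estimates hold for every $F$.
\item If $G$ is nilpotent and $\omega$ is compatible with $J$, then \eqref{CY} has a unique solution for every smooth $F$ with $\int_Me^F\omega^2=\int_M\omega^2$.
\end{enumerate}
\end{theorem}

In particular, \cite[Theorem 1.2]{TW2} holds for all $\theta$ and all $F$. The next theorem extends that result in another direction. It keeps one symmetry, but drops homogeneity. Let $h_J^-$ be the dimension of the space of closed $J$-anti-invariant two-forms.

\begin{theorem}\label{B}
Let $(M,J,\omega)$ be any closed tamed almost complex four-manifold. Let $v$ be a nowhere vanishing vector field whose flow preserves $J$ and $\omega$. Then Donaldson's estimates hold for all $F$ with $vF=0$. If moreover $\omega$ is compatible with $J$ and $h_J^-=b^+-1$ (which is automatic when $b^+=1$), then \eqref{CY} has a unique solution for every such normalized $F$.
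\end{theorem}

A solution is automatically bounded in $L^1$. Theorem \ref{A} rests on the following general criterion, which says that $L^2$ is enough.

\begin{theorem}\label{C}
Let $(M,J,\omega)$ be any closed tamed almost complex four-manifold. Let $\tw$ be a compatible symplectic form, in any cohomology class, with $\tw^2=e^F\omega^2$. Then
\[
\sup_M|\tw|_g\le \exp\big(C+C\|\tw\|_{L^2(g)}^2\big),
\]
where $C$ depends only on $(M,J,\omega)$ and a bound for $\|F\|_{C^2}$.
\end{theorem}

For comparison, the local regularity theorem of B{\l}ocki--Dinew \cite{BD} for the complex Monge--Amp\`ere equation in $\mathbb C^2$ assumes an $L^p$ bound with $p>2$.

We do not prove Donaldson's conjecture in full. Our proofs avoid the almost-K\"ahler potential $\varphi$, whose definition is recalled in Section \ref{sec:ex}. In the K\"ahler case $\varphi$ is bounded in $L^1$ over the whole K\"ahler class. Our last result shows that this fails in general. Thus the $L^1$ bound that would suffice in \cite{TW2,GP} cannot follow from $[\tw]=[\omega]$ and an upper bound for $F$ alone.

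\begin{proposition}\label{Ex}
There are a closed almost-K\"ahler four-manifold $(M,J,\omega)$ and compatible symplectic forms $\omega_\ve\in[\omega]$, bounded in $C^\infty$, whose almost-K\"ahler potentials satisfy $\int_M|\varphi_\ve|\,\omega^2\to\infty$ as $\ve\to0$.
\end{proposition}

In this example $\inf F\to-\infty$, so it is not a counterexample to the conjecture.

\section{Preliminaries}

Let $\tg=\tw(\cdot,J\cdot)$ and $dV=\tw^2/2=e^F\omega^2/2$. \emph{Norms and inner products without a subscript, the divergence, and the Laplacian $\Delta$ refer to $\tg$.} Functions are integrated against $dV$. Distances and balls $B_r$ refer to $g$. The constants $c,C>0$ depend only on the background data and a bound for $\|F\|_{C^2}$. Define the function $U$ and the number $K$ by
\[
\omega\wedge\tw=U\,dV,\qquad K=2+\|U\|_{L^2}.
\]

At a point, choose a $\tg$-orthonormal and $g$-orthogonal frame $E_1,JE_1,E_2,JE_2$, and put $\kappa_a=|E_a|_g^2$. Then $U=\kappa_1+\kappa_2$. By the equation, $\log(\kappa_1\kappa_2)$ differs from $-F$ by a fixed smooth function. Hence $U\ge c$ and $cU\le|\tw|_g\le CU$, and for vectors $X$ and covectors $\xi$,
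\begin{equation}\label{comp}
|X|^2\le CU|X|_g^2,\qquad |\xi|^2\le U|\xi|_g^2,\qquad |\xi|_g^2\le CU|\xi|^2 .
\end{equation}
If $[\tw]=[\omega]$, then
\begin{equation}\label{mass}
\int U=\int_M\omega^2 .
\end{equation}

For a one-form $\xi$ put $\xi^c=-\xi\circ J$, and write $d^cf=(df)^c$. The Hodge star of $\tg$ sends $\xi$ to $\xi^c\wedge\tw$. Since $d\tw=0$,
\begin{equation}\label{div}
(\dv\xi)\,dV=d(\xi^c)\wedge\tw,\qquad \dv\xi=\sum_a d(\xi^c)(E_a,JE_a).
\end{equation}
In particular $|\dv\xi|\le CU\|\xi\|_{C^1(g)}$, and in local coordinates
\begin{equation}\label{lap}
\Delta f=\sum_a\big(D^2f(E_a,E_a)+D^2f(JE_a,JE_a)\big)+O(U|Df|).
\end{equation}

We use two results of Tosatti--Weinkove--Yau, both recalled in \cite{To}. The first is that \emph{a bound $\sup U\le C$ implies Donaldson's estimates} \cite[Sections 4--5]{TWY}. The second is the pointwise inequality $\Delta\log\tr_g\tg\ge-CU$ \cite[Lemma 3.2]{TWY}, which does not use the cohomological condition. Since $\tr_g\tg$ is a constant multiple of $U/(\kappa_1\kappa_2)$, it gives
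\begin{equation}\label{yau}
\Delta\log U\ge -CU .
\end{equation}
Multiplying by $U^p$ and integrating, we obtain
\begin{equation}\label{energy}
p\int U^p|d\log U|^2\le C\int U^{p+1}\qquad(p>0),
\end{equation}
with $C$ independent of $p$.

The next lemma is the standard continuity method of \cite{D,W}. Let $\pi$ be the projection of two-forms onto their $J$-anti-invariant parts.

\begin{lemma}\label{cont}
There is at most one solution of \eqref{CY}. Suppose that $\omega$ is compatible with $J$ and $h_J^-=b^+-1$. If Donaldson's estimates hold for the normalized functions $F_t=tF+c_t$, $0\le t\le1$, then a solution exists.
\end{lemma}

\begin{proof}
For two solutions, the arithmetic-geometric mean inequality gives $\tw_1\wedge\tw_2\ge\tw_1^2$, with equality only where $\tw_1=\tw_2$. The two sides have the same integral, which proves uniqueness.

The set of $t$ for which a solution exists contains $0$, and it is closed by the estimates. Let $\tw$ be a solution for some $t$. The self-dual forms of $\tg$ are the sums of multiples of $\tw$ and anti-invariant forms. By hypothesis, the space $\mathcal H^+$ of harmonic self-dual forms is therefore spanned by $\tw$ and the closed anti-invariant forms. For a coclosed one-form $a$ set
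\[
\Psi(a)=\frac{(\tw+da)^2-\tw^2}{2\tw^2}\,\tw+\pi\,da .
\]
By Stokes' theorem, $\Psi$ takes values in the self-dual forms orthogonal to $\mathcal H^+$. Its derivative at $0$ is $d^+$, which maps onto that space. Openness follows from the implicit function theorem in H\"older spaces and elliptic regularity.
\end{proof}

\section{The $L^2$ criterion}

The condition $[\tw]=[\omega]$ is not used in this section. We first show that every power of $U$ has the same growth bound on balls as the area of a holomorphic curve. For $q=1$ this is the usual monotonicity formula. The test function is a regularization of Chirka's plurisubharmonic function $\log|x|+N|x|$; see \cite{IR}.

\begin{lemma}\label{morrey}
For every $q\ge1$ and every ball $B_r$,
\[
\int_{B_r}U^q\le C_q\,r^2\int_MU^q .
\]
\end{lemma}

\begin{proof}
Let $h=U^{q-1}$. By \eqref{yau}, $\Delta h\ge-\Lambda Uh$ with $\Lambda=C(q-1)$. Take coordinates on $\{|x|<2r_0\}$, centered at the center of the ball, in which $J(0)$ is the standard structure $J_0$. The radius $r_0$ and the bounds for the chart can be chosen independently of the center. It suffices to treat coordinate balls with $r\le r_0$.

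Put $R=(|x|^2+r^2)^{1/2}$ and $\mathcal L f(X)=D^2f(X,X)+D^2f(J_0X,J_0X)$. Since $(x\cdot X)^2+(x\cdot J_0X)^2\le|x|^2|X|^2$, we have, with Euclidean norms,
\[
\mathcal L(\log R)(X)\ge 2r^2R^{-4}|X|^2,\qquad \mathcal LR(X)\ge R^{-1}|X|^2 .
\]
Replacing $J$ by $J_0$ in \eqref{lap} costs $O(U|x||D^2f|)$. Therefore
\[
\Delta\log R\ge(cr^2R^{-4}-CR^{-1})U,\qquad \Delta R\ge(cR^{-1}-C)U .
\]

Choose $N$ with $cN\ge C+\Lambda$, and then $N'\ge0$ such that $\log R+NR-N'\le0$ on the chart for all $r\le r_0$. Let $\zeta\ge0$ be a fixed cutoff supported in the chart and equal to $1$ on $\{|x|\le r_0\}$. Set
\[
\psi=\zeta\,(\log R+NR-N')\le0 .
\]
On $\{|x|\le r_0\}$ we have $|\psi|\le R^{-1}+N'$. Elsewhere $\psi$ is bounded in $C^2$, independently of $r$. Thus on all of $M$,
\[
\Delta\psi\ge\big(cr^{-2}\mathbf 1_{B_r}+\Lambda|\psi|-C_q\big)U .
\]
Multiply by $h$ and integrate. Since $\int h\Delta\psi=\int\psi\Delta h\le\Lambda\int|\psi|Uh$, the terms containing $|\psi|$ cancel, and the lemma follows.
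\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $f=\log U$. By \eqref{comp} and \eqref{energy} with $p=1$,
\[
\|f\|_{H^1(g)}\le CK .
\]
Consider the probability measure $\nu=U^5dV/\int U^5$. For $t\ge1$, let $\nu_t$ be its restriction to $S_t=\{t\le f<2t\}$. Lemma \ref{morrey} and the bound $U\le e^{2t}$ on $S_t$ give
\[
\nu_t(B_r)\le C\min(r^2,e^{10t}r^4).
\]

Let $w_t$ solve $(1-\Delta_g)w_t=\nu_t$. The Green function of $1-\Delta_g$ is at most $Cd(x,y)^{-2}$. Summing over dyadic annuli,
\[
0\le w_t\le C\sum_{j\ge0}\min(1,e^{10t}4^{-j})\le Ct .
\]
Hence $\|w_t\|_{H^1(g)}^2=\int w_t\,d\nu_t\le Ct\,\nu(S_t)$, and
\[
t\,\nu(S_t)\le\int f\,d\nu_t=\langle f,w_t\rangle_{H^1(g)}\le CK\sqrt{t\,\nu(S_t)} .
\]
So $\nu(S_t)\le C_1K^2/t$, where we may take $C_1\ge1$. Summing over $t=2^jt_0$ with $t_0=4C_1K^2$ gives $\nu\{f\ge t_0\}\le\frac12$. Consequently
\begin{equation}\label{L5}
\int U^5\le2\int_{\{f<t_0\}}U^5\le e^{CK^2}.
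\end{equation}

We finish by Moser iteration. For $p\ge3$, the Sobolev inequality of $g$, together with \eqref{comp} and \eqref{energy}, gives
\[
\Big(\int U^{2p}\Big)^{1/2}\le Cp^2\int U^{p+1}|df|^2+C\int U^p\le Cp\int U^{p+2}.
\]
With $I_j=\int U^{4+2^j}$ and $p=2+2^j$, this reads $I_{j+1}^{1/2}\le C2^jI_j$. Therefore $\sup U=\lim_j I_j^{2^{-j}}\le CI_0$. Now apply \eqref{L5}.
\end{proof}

\section{A Hardy inequality with logarithmic loss}

From now on $[\tw]=[\omega]$. In this section $(M,J,\omega)$ is still arbitrary. Let $\mathbb G$ be the Green operator of the Hodge Laplacian of $g$ on two-forms, and set
\begin{equation}\label{alpha}
\sigma=\tw-\omega,\qquad\alpha=d_g^*\mathbb G\sigma,\qquad\text{so that } d\alpha=\sigma .
\end{equation}

\begin{lemma}\label{pot}
We can write $\alpha=d^cu+a$, where $\sup|u|+\sup|a|_g\le C\log K$.
\end{lemma}

\begin{proof}
Let $\gamma=\mathbb G\sigma$ and $\omega_g=g(J\cdot,\cdot)$. Define $u$ by writing the $g$-self-dual part of $\gamma$ as $\gamma^+=-\frac12u\,\omega_g+\pi\gamma$. Since $d\gamma=0$ and $*_g(du\wedge\omega_g)=d^cu$,
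\[
\alpha=-2*_gd\gamma^+=d^cu+a,\qquad a=u*_gd\omega_g-2*_gd\pi\gamma .
\]
Because $\pi\tw=0$, we have $\pi\gamma=[\pi,\mathbb G]\sigma-\mathbb G\pi\omega$.

The pseudodifferential operator $\mathbb G$ has order $-2$ and scalar principal symbol, so $[\pi,\mathbb G]$ has order $-3$. Thus, up to a fixed smooth term, $u$ and $a$ are obtained from $\sigma$ by fixed operators of order $-2$. In dimension four such operators have kernels bounded by $Cd(x,y)^{-2}$. Hence
\[
|u(x)|+|a(x)|_g\le C+C\int d(x,y)^{-2}U(y)\,dV(y).
\]
Lemma \ref{morrey} with $q=1$ and \eqref{mass} give $\int_{B_r}U\le Cr^2$. The same lemma with $q=2$ and the Cauchy--Schwarz inequality give $\int_{B_r}U\le CKr^3$. The last integral is therefore at most $C\sum_{j\ge0}\min(1,2^{-j}K)\le C\log K$.
\end{proof}

\begin{lemma}\label{hardy}
For every smooth real function $\chi$,
\[
\int\chi^2U\le C(\log K)^2\int|d\chi|^2+C\int\chi^2 .
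\]
\end{lemma}

\begin{proof}
Choose $L$ with $1\le L\le C\log K$ and $|u|,|a|_g\le L$. Write $a=b^c$, so that $|b|^2\le L^2U$ by \eqref{comp}. Since $d\alpha\wedge\tw=(2-U)dV$, formula \eqref{div} gives
\[
\dv(du+b)=2-U .
\]
Let $W=e^{-u/L^2}$, so that $e^{-1}\le W\le e$. Testing against $\chi^2W$,
\[
\int W\chi^2(U-2)=\int W\,\big\langle2\chi\,d\chi-L^{-2}\chi^2du,\ du+b\big\rangle .
\]
The three cross terms satisfy
\begin{align*}
2\chi\langle d\chi,du\rangle&\le\tfrac12L^{-2}\chi^2|du|^2+2L^2|d\chi|^2,\\
-L^{-2}\chi^2\langle du,b\rangle&\le\tfrac12L^{-2}\chi^2|du|^2+\tfrac12\chi^2U,\\
2\chi\langle d\chi,b\rangle&\le\tfrac14\chi^2U+4L^2|d\chi|^2 .
\end{align*}
The terms in $|du|^2$ cancel, leaving $\frac14\int W\chi^2U\le\int W(6L^2|d\chi|^2+2\chi^2)$.
\end{proof}

Call a quantity \emph{negligible} if its absolute value is at most $CK^{2-\delta}$ for some numerical constant $\delta\in(0,1]$. If $\int U^2$ is negligible, then $K\le C$. The next lemma lets us check this one component of $\tw$ at a time.

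\begin{lemma}\label{neg}
Let $w$ be a smooth complex function with $|w|\le CU$, and let $\xi$ be a real one-form. If $\int U^{-1}|dw-iw\xi|^2$ is negligible, then so is $\int|w|U$.
\end{lemma}

\begin{proof}
Suppose the first integral is at most $CK^{2-\delta}$. Put $\ve=K^{-\delta/2}$ and $h=(|w|^2+\ve^2U^2)^{1/2}$. Since
\[
h\,dh=\operatorname{Re}\big(\bar w(dw-iw\xi)\big)+\ve^2U\,dU,
\]
we have $|dh|\le|dw-iw\xi|+\ve|dU|$. Using $h\ge\ve U$ and \eqref{energy} with $p=1$,
\[
\int|d\sqrt h|^2\le\frac1{2\ve}\int\frac{|dw-iw\xi|^2}{U}+\frac\ve2\int\frac{|dU|^2}U\le CK^{2-\delta/2}.
\]
Also $\int h\le C$ by \eqref{mass}. Lemma \ref{hardy} with $\chi=\sqrt h$ gives
\[
\int|w|U\le\int hU\le C(\log K)^2K^{2-\delta/2}+C\le CK^{2-\delta/3}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{A}}

Regard the Lie algebra $\fg$ as the space of left-invariant vector fields on $M$. Write $\fg=\R T\oplus\fa$, where $\fa$ is an abelian ideal and $[T,V]=AV$ for $V\in\fa$. Let $\tau$ be the invariant one-form with $\tau(T)=1$ and $\tau|_\fa=0$. It is closed. We extend forms complex-multilinearly and use Hermitian norms. Choose a basis $V_1,V_2,V_3$ of $\fa_{\mathbb C}$ with
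\begin{equation}\label{tri}
AV_j=\lambda_jV_j+V_j',\qquad\lambda_j\in i\R,\qquad V_j'\in\operatorname{span}(V_1,\dots,V_{j-1}).
\end{equation}

Let $\nabla$ be the flat connection for which left-invariant fields are parallel. For $V\in\fg_{\mathbb C}$ put
\[
\beta_V=\iota_V\tw,\qquad\eta_V=\nabla_V\tw,\qquad \|\eta_V\|^2=\int|\eta_V|^2 .
\]
By \eqref{comp}, each fixed invariant vector field or one-form has $\tg$-norm at most $C\sqrt U$. So does $\beta_V$, because $|\beta_V|=|V|$. Cartan's formula $L_V\tw=d\beta_V$ gives
\begin{equation}\label{cartan}
\eta_V=d\beta_V+\Xi_V,\qquad\Xi_V(X,Y)=\tw([V,X],Y)+\tw(X,[V,Y]).
\end{equation}

Since $\nabla J=0$, the form $\eta_V$ is $J$-invariant, so its $\tg$-self-dual part $\eta_V^+$ is a multiple of $\tw$. Differentiating \eqref{CY} gives $2\eta_V\wedge\tw=\nabla_V(e^F\omega^2)$, whence $|\eta_V^+|\le C$. As $\eta\wedge\bar\eta=(|\eta^+|^2-|\eta^-|^2)dV$ for every two-form $\eta$,
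\begin{equation}\label{asd}
\|\eta_V\|^2\le C+\Big|\int_M\eta_V\wedge\eta_{\bar V}\Big| .
\end{equation}
Using Stokes' theorem on nearly anti-self-dual forms in this way is an idea from \cite{D}. A direct estimate of the right side gives only $\|\eta_V\|\le CK$. We use the structure of $\fg$ to gain a power of $K$.

\subsection*{Step 1: derivatives along $\fa$}
For $V\in\fa_{\mathbb C}$, formula \eqref{cartan} reads
\[
\eta_V=d\beta_V-\tau\wedge\beta_{AV}.
\]
For $V,W\in\fa_{\mathbb C}$ define
\[
m(V,W)=\int_M\tau\wedge\beta_V\wedge d\beta_W=\int_M\tau\wedge\beta_V\wedge\eta_W .
\]
Stokes' theorem applied to $\tau\wedge\beta_V\wedge\beta_W$ shows that $m$ is symmetric. Also $|m(V,W)|\le C\int U|\eta_W|\le CK\|\eta_W\|$. Since $\int_M d\beta_V\wedge d\beta_{\bar V}=0$ and $\tau\wedge\tau=0$,
\begin{align*}
-\int_M\eta_{V_j}\wedge\eta_{\bar V_j}&=m(AV_j,\bar V_j)+m(A\bar V_j,V_j)\\
&=(\lambda_j+\bar\lambda_j)\,m(V_j,\bar V_j)+2\operatorname{Re}m(\bar V_j,V_j').
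\end{align*}
The first term vanishes by \eqref{tri}. So \eqref{asd} gives $\|\eta_{V_j}\|^2\le C+CK\|\eta_{V_j'}\|$. Taking $j=1,2,3$ in turn,
\begin{equation}\label{step1}
\|\eta_{V_1}\|^2\le C,\qquad\|\eta_{V_2}\|^2\le CK,\qquad\|\eta_{V_3}\|^2\le CK^{3/2}.
\end{equation}

\subsection*{Step 2: the restriction of $\tw$ to $\fa$}
For $V,W\in\fg_{\mathbb C}$, the equation $d\tw=0$ says that
\begin{equation}\label{closed}
d\big(\tw(V,W)\big)=\iota_V\eta_W-\iota_W\eta_V+\Theta(\cdot,V,W),
\end{equation}
where $\Theta$ is the three-form
\[
\Theta(X,V,W)=\tw([X,V],W)+\tw([V,W],X)+\tw([W,X],V).
\]
The first two terms on the right of \eqref{closed} have norm at most $C\sqrt U(|\eta_V|+|\eta_W|)$. For $V,W\in\fa_{\mathbb C}$ we have
\begin{equation}\label{Theta}
\Theta(\cdot,V,W)=\big(\tw(AV,W)+\tw(V,AW)\big)\,\tau .
\end{equation}

Put $w_{jk}=\tw(V_j,V_k)$, and consider $w_{12},w_{13},w_{23}$ in this order. By \eqref{tri}, \eqref{closed} and \eqref{Theta},
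\[
U^{-1}\big|dw_{jk}-(\lambda_j+\lambda_k)w_{jk}\tau\big|^2\le C\big(|\eta_{V_j}|^2+|\eta_{V_k}|^2\big)+C\sum|w'|^2,
\]
where $w'$ runs over the functions preceding $w_{jk}$ in the list. Note that $|w'|^2\le C|w'|U$ and $\lambda_j+\lambda_k\in i\R$. So \eqref{step1} and three successive applications of Lemma \ref{neg} show that
\begin{equation}\label{step2}
\int PU\ \text{ is negligible, where }P=|w_{12}|+|w_{13}|+|w_{23}| .
\end{equation}

\subsection*{Step 3: the derivative along $T$}
Let $e_1,e_2,e_3$ be a real basis of $\fa$, let $e_0=T$, and let $e^0,\dots,e^3$ be the dual coframe. In this frame $d=\sum_k e^k\wedge\nabla_{e_k}+d_0$, where $d_0$ is algebraic with constant coefficients. By \eqref{cartan} and $d\tw=0$,
\[
d\Xi_T=d\eta_T=[d,\nabla_T]\tw=-\sum_{k=1}^3e^k\wedge\eta_{Ae_k}.
\]
By Stokes' theorem,
\[
\int_M\eta_T\wedge\eta_T=2\int_M\beta_T\wedge d\Xi_T+\int_M\Xi_T\wedge\Xi_T .
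\]
The first term is bounded by $CK\sum_j\|\eta_{V_j}\|\le CK^{7/4}$. The integrand of the second, evaluated on the frame, is a sum of products $\pm\Xi_T(e_0,e_j)\,\Xi_T(e_k,e_l)$ with $j,k,l\ge1$. The first factor is at most $CU$. The second involves only $\tw|_\fa$, so it is at most $CP$. By \eqref{step2} and \eqref{asd}, $\|\eta_T\|^2$ is negligible.

\subsection*{Step 4: all components}
Since $\fa$ has codimension one, \eqref{Theta} determines $\Theta$. Thus all components of $\Theta$ in the invariant frame are bounded by $CP$. For $w=\tw(e_j,e_k)$ with $0\le j<k\le3$, formula \eqref{closed} now gives
\[
U^{-1}|dw|^2\le C\big(|\eta_{e_j}|^2+|\eta_{e_k}|^2+PU\big).
\]
The integral of the right side is negligible by Steps 1--3. By Lemma \ref{neg}, so is $\int|w|U$. As $U\le C\sum_{j<k}|\tw(e_j,e_k)|$, we conclude that $\int U^2$ is negligible. Hence $K\le C$, and Theorem \ref{C} gives $\sup U\le C$. This proves part (1).

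\subsection*{Existence}
The nilpotent Lie algebras of dimension four are the three algebras $\R\ltimes_A\R^3$ with $A$ nilpotent of rank $r=0,1,2$. In each case $d\colon\Lambda^2\fg^*\to\Lambda^3\fg^*$ has rank $r$, and $b_1(M)=4-r$ by Nomizu's theorem. Since $M$ is parallelizable, its Euler characteristic and signature vanish. So $b^+=b_1-1=3-r$.

The left-invariant $J$-anti-invariant forms make up a two-dimensional space. Hence $h_J^-\ge2-r=b^+-1$. Conversely $h_J^-\le b^+-1$, because the closed anti-invariant forms and the compatible form $\omega$ are all self-dual and harmonic for $g$. Part (2) now follows from Lemma \ref{cont}. \qed

\section{Proof of Theorem \ref{B}}

The idea is to replace the almost-K\"ahler potential by the difference of the local moment maps of $\tw$ and $\omega$. Constants may now depend on $v$.

By uniqueness, the flow of $v$ preserves $\tw$. It preserves $g$, so it also preserves the form $\alpha$ in \eqref{alpha}. Put $\beta=\iota_v\tw$, $\beta_0=\iota_v\omega$ and $\mu=-\alpha(v)$. By Cartan's formula,
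\[
d\mu=\beta-\beta_0 .
\]

\begin{lemma}\label{mu}
The following hold pointwise, for a uniform $c_0>0$.
\begin{enumerate}
\item[(a)] $|\Delta\mu|\le CU$.
\item[(b)] $|d\mu|^2\ge cU-C$.
\item[(c)] $U\le C$ wherever $|d\mu|_g\le c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\beta=\tg(Jv,\cdot)$. So $(\dv\beta)\,dV=L_{Jv}dV$, which is bounded because $dV$ is prescribed. Also $|\dv\beta_0|\le CU$ by \eqref{div}. This proves (a).

Note that $\beta_0(v)=0$ and $\beta_0(Jv)=|v|_g^2\ge c$. At a given point choose a $g$-unit vector $e$ with $\beta_0(e)=\beta_0(Je)=0$. Then $(v,e)$ is a complex basis, and it is uniformly nondegenerate by compactness. Let
\[
\begin{pmatrix}p&z\\ \bar z&s\end{pmatrix}
\]
be the Hermitian matrix of $\tg$ in this basis. Then $U$ is comparable to $p+s$. By \eqref{CY}, the determinant $D=ps-|z|^2$ lies in $[c,C]$. We have
\[
|\beta|^2=p,\qquad\langle\beta,\beta_0\rangle=|v|_g^2,\qquad|\beta_0|^2=|v|_g^4\,s/D,
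\]
which gives (b). Finally,
\[
p=|v|_g^2+d\mu(Jv),\qquad|z|^2=d\mu(e)^2+d\mu(Je)^2 .
\]
If $|d\mu|_g$ is small, then $c\le p\le C$ and $|z|\le C$. So $s=(D+|z|^2)/p\le C$, which proves (c).
\end{proof}

\begin{lemma}
We have $\sup\mu-\inf\mu\le C$.
\end{lemma}

\begin{proof}
We use Sz\'ekelyhidi's form of the ABP estimate \cite{Sz}, as in \cite[Proposition 2.1]{TW2}. It states the following. Let $\phi$ be smooth on the closed unit ball $B\subset\R^4$, with $\phi(0)+\ve\le\inf_{\partial B}\phi$. Then $\ve^4\le C\int_{\mathcal P}\det D^2\phi$, where $\mathcal P$ is the set of $x$ such that $|D\phi(x)|<\ve/2$ and $\phi(y)\ge\phi(x)+D\phi(x)\cdot(y-x)$ for all $y\in B$.

Apply this to $\phi=\mu+\ve|x|^2$ in a chart centered at a minimum of $\mu$. On $\mathcal P$ we have $|D\mu|\le3\ve$. Fix a uniform $\ve\in(0,1)$ so small that Lemma \ref{mu}(c) applies on $\mathcal P$. There $\tg$ is uniformly equivalent to the Euclidean metric, $D^2\phi\ge0$, and $\Delta\phi\le C$ by Lemma \ref{mu}(a). By \eqref{lap}, $D^2\phi$ is bounded on $\mathcal P$. Hence $\mathcal P$ has volume at least $c$.

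On $\mathcal P$ we have $\mu\le\phi\le\phi(0)+\ve/2$. So $\{\mu\le\inf\mu+1\}$ has volume at least $c$. The same argument applies to $-\mu$, so $\{\mu\ge\sup\mu-1\}$ also has volume at least $c$.

Let $\bar\mu$ be the mean of $\mu$. The Poincar\'e inequality of $g$ and \eqref{mass} give
\[
\int|\mu-\bar\mu|\le C\int|d\mu|_g\le C\int U\le C .
\]
Restricting the integral to the two sets above bounds $\bar\mu-\inf\mu$ and $\sup\mu-\bar\mu$.
\end{proof}

Add a constant to $\mu$ so that $0\le\mu\le C$. By Lemma \ref{mu}(a) and (b), for a large uniform $N$,
\[
\Delta e^{N\mu}=e^{N\mu}\big(N^2|d\mu|^2+N\Delta\mu\big)\ge U-C .
\]
By \eqref{yau}, there is then a uniform $N'$ with
\[
\Delta\big(\log U+N'e^{N\mu}\big)\ge U-C .
\]
At a maximum point of $\log U+N'e^{N\mu}$ we get $U\le C$. Since $\mu$ is bounded, $\sup U\le C$. This proves the estimates. Existence follows from Lemma \ref{cont}, because $vF_t=0$ for all $t$. \qed

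\section{Proof of Proposition \ref{Ex}}\label{sec:ex}

In our notation, the almost-K\"ahler potential of \cite{TWY,TW2} is defined by
\[
\Delta\varphi=4-2U,\qquad\sup\varphi=0 .
\]
We use a Liouville domain of the kind constructed by Geiges \cite{Ge} and Mitsumatsu \cite{Mi}. Let $Y$ be the mapping torus of a hyperbolic element of $SL_2(\mathbb Z)$ with positive eigenvalues. It has a coframe $e^0,e^+,e^-$ with $de^0=0$ and $de^\pm=\pm e^0\wedge e^\pm$.

On $Y\times[-2,2]$ put $\vartheta=e^++3t\,e^-$. Let $J$ be the almost complex structure whose $(1,0)$-forms are spanned by $dt+i\vartheta$ and $e^-+ie^0$. Suppose that $x(t)$ and $y(t)$ satisfy $y'=3tx'-x$, and put $\lambda=xe^++ye^-$ and $H=y+3tx$. Then
\[
d\lambda=x'\,dt\wedge\vartheta+H\,e^-\wedge e^0-x\,(dt\wedge e^-+\vartheta\wedge e^0).
\]
This form is $J$-invariant. It is positive exactly where $x'>0$ and $x'H>x^2$.

Choose a smooth odd function $\rho$, supported in $\{1<|t|<2\}$, with $4\int_0^2\rho=1$. Let $\lambda_\ve$ correspond to
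\[
x=t+\ve\rho,\qquad y=t^2+\ve\Big(1+3t\rho-4\int_0^t\rho\Big).
\]
These functions satisfy $y'=3tx'-x$. On $\{|t|\le1\}$ we have $x'=1$, $H=4t^2+\ve$ and $x'H-x^2=3t^2+\ve$. Elsewhere $x'=1+O(\ve)$ and $x'H-x^2=3t^2+O(\ve)$. So $\omega_\ve=d\lambda_\ve$ is compatible with $J$ for $0<\ve\le\ve_0$, if $\ve_0$ is small.

Near $t=\pm2$ the form $\lambda_\ve$ is independent of $\ve$, and $\lambda_\ve\wedge d\lambda_\ve$ restricts on the slices to $2t^3e^+\wedge e^-\wedge e^0$. Thus both boundary components are convex. Every closed contact three-manifold has a concave symplectic filling \cite{EH}. Attach such caps and extend $J$ compatibly. We obtain a closed manifold $(M,J)$ with compatible symplectic forms $\omega_\ve$. They are bounded in $C^\infty$. They are cohomologous, since $\lambda_\ve-\lambda_{\ve_0}$ has compact support in $Y\times(-2,2)$.

Take $\omega=\omega_{\ve_0}$ and $\tw=\omega_\ve$, and put $\Omega=dt\wedge e^+\wedge e^-\wedge e^0$. On $\{|t|\le1\}$ we have $\omega-\tw=(\ve_0-\ve)\,e^-\wedge e^0$, $d^ct=\vartheta$ and $d\vartheta\wedge\tw=8t\,\Omega$. Hence, for any function $\psi(t)$,
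\[
(2-U)\,dV=-(\ve_0-\ve)\,\Omega,\qquad(\Delta\psi)\,dV=(H\psi')'\,\Omega .
\]
Let $\Phi(t)$ be the mean of $\varphi_\ve$ over $Y\times\{t\}$. Testing the equation for $\varphi_\ve$ against $\psi\in C_c^\infty(-1,1)$ gives $(H\Phi')'=-2(\ve_0-\ve)$. Taking the even part and integrating twice,
\[
\frac{\Phi(t)+\Phi(-t)}2=\Phi(0)-\frac{\ve_0-\ve}4\log\Big(1+\frac{4t^2}\ve\Big).
\]
Since $\Phi(0)\le0$, integration over $\frac12\le t\le1$ gives $\int_M|\varphi_\ve|\,\omega^2\ge c\log(1/\ve)$ for small $\ve$, with $c>0$ independent of $\ve$. \qed

\begin{thebibliography}{WZZZ}

\bibitem[BD]{BD} Z. B{\l}ocki, S. Dinew, \emph{A local regularity of the complex Monge--Amp\`ere equation}, Math. Ann. 351 (2011).

\bibitem[BFV1]{BFV1} E. Buzano, A. Fino, L. Vezzoni, \emph{The Calabi--Yau equation for $T^2$-bundles over $\mathbb T^2$: the non-Lagrangian case}, Rend. Semin. Mat. Univ. Politec. Torino 69 (2011), 281--298.

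\bibitem[BFV2]{BFV2} E. Buzano, A. Fino, L. Vezzoni, \emph{The Calabi--Yau equation on the Kodaira--Thurston manifold, viewed as an $S^1$-bundle over a $3$-torus}, J. Differential Geom. 101 (2015), 175--195.

\bibitem[D]{D} S. K. Donaldson, \emph{Two-forms on four-manifolds and elliptic equations}, in Inspired by S. S. Chern, World Scientific, 2006, 153--172.

\bibitem[EH]{EH} J. Etnyre, K. Honda, \emph{On symplectic cobordisms}, Math. Ann. 323 (2002).

\bibitem[FLSV]{FLSV} A. Fino, Y. Y. Li, S. Salamon, L. Vezzoni, \emph{The Calabi--Yau equation on $4$-manifolds over $2$-tori}, Trans. Amer. Math. Soc. 365 (2013), 1551--1575.

\bibitem[Ge]{Ge} H. Geiges, \emph{Examples of symplectic $4$-manifolds with disconnected boundary of contact type}, Bull. London Math. Soc. 27 (1995).

\bibitem[GP]{GP} B. Guo, D. H. Phong, \emph{On $L^\infty$ estimates for fully nonlinear partial differential equations}, arXiv:2204.12549.

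\bibitem[IR]{IR} S. Ivashkovich, J.-P. Rosay, \emph{Schwarz-type lemmas for solutions of $\bar\partial$-inequalities and complete hyperbolicity of almost complex manifolds}, Ann. Inst. Fourier 54 (2004).

\bibitem[Mi]{Mi} Y. Mitsumatsu, \emph{Anosov flows and non-Stein symplectic manifolds}, Ann. Inst. Fourier 45 (1995).

\bibitem[OAI]{OAI} OpenAI, \emph{Taming implies compatibility on four-manifolds}, preprint, September 2026, github.com/openai/math.

\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018).

\bibitem[TaW]{TaW} Q. Tan, H. Wang, \emph{The Calabi--Yau equation on symplectic manifolds}, arXiv:2311.17610.

\bibitem[To]{To} V. Tosatti, \emph{A Cheng--Yau type estimate for the symplectic Calabi--Yau equation}, arXiv:2411.06234.

\bibitem[TW1]{TW1} V. Tosatti, B. Weinkove, \emph{The Calabi--Yau equation on the Kodaira--Thurston manifold}, J. Inst. Math. Jussieu 10 (2011), 437--447.

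\bibitem[TW2]{TW2} V. Tosatti, B. Weinkove, \emph{The Aleksandrov--Bakelman--Pucci estimate and the Calabi--Yau equation}, arXiv:1607.02621.

\bibitem[TWY]{TWY} V. Tosatti, B. Weinkove, S.-T. Yau, \emph{Taming symplectic forms and the Calabi--Yau equation}, Proc. London Math. Soc. 97 (2008), 401--424.

\bibitem[V]{V} L. Vezzoni, \emph{On the Calabi--Yau equation in the Kodaira--Thurston manifold}, arXiv:1609.00897.

\bibitem[W]{W} B. Weinkove, \emph{The Calabi--Yau equation on almost-K\"ahler four-manifolds}, J. Differential Geom. 76 (2007), 317--349.

\bibitem[WZZZ]{WZZZ} K. Wang, Z. Zhang, T. Zheng, P. Zhu, \emph{On a generalized Monge--Amp\`ere equation on closed almost K\"ahler surfaces}, arXiv:2412.18361.

\end{thebibliography}
\end{document}
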